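\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Gf}{\overline{G}_\lambda}
\newcommand{\pGf}{\partial_\lambda G}
\newcommand{\cGf}{\partial_\lambda^{c} G}
\newcommand{\uGf}{\partial_\lambda^{uc} G}
\newcommand{\pG}{\Lambda G}
\newcommand{\uG}{\Lambda^{uc} G}
\newcommand{\gr}{\delta_{G,S}}
\newcommand{\HD}{\mathrm{Hdim}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Hausdorff dimension of Floyd and Bowditch boundaries]
{A short proof of the dimension formula for Floyd and Bowditch boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Potyagailo and Yang proved that the Floyd and Bowditch boundaries of a
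relatively hyperbolic group have Hausdorff dimension $-\delta/\log\lambda$,
where $\delta$ is the growth rate of the group and $\lambda$ is the parameter
of the Floyd or shortcut metric. We give an elementary proof which treats both
boundaries at once.

The proof is a ping-pong argument based on two inequalities that follow
directly from the definitions of the metrics. It also produces Ahlfors regular
sets of uniformly conical points of every smaller positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The purpose of this paper is to give a short proof of the formula of
L.~Potyagailo and W.~Yang \cite{PY} for the Hausdorff dimension of the
boundaries of a relatively hyperbolic group.

Let $G$ be an infinite group with a finite generating set $S=S^{-1}$,
$1\notin S$. We write $d$ for the word metric, $|g|=d(1,g)$ and
$B(n)=\{g:|g|\le n\}$. The \emph{growth rate} of $G$ is
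$$\gr=\lim_{n\to\infty}\frac1n\log\sharp B(n).$$

Suppose that $G$ acts by homeomorphisms on a compact metric space
$(X,\sigma)$. We call $\xi\in X$ \emph{conical} if there are distinct elements
$g_k\in G$ such that
$$\inf_k\sigma(g_k\xi,g_k\eta)>0\quad\text{for every }\eta\in X\setminus\{\xi\},$$
and \emph{uniformly conical} if they can be chosen with $|g_kg_{k+1}^{-1}|$
bounded. Both notions depend only on the topology of $X$.

The group $G$ is \emph{relatively hyperbolic} if it has a minimal convergence
action on a compact metrizable space $\pG$, its \emph{Bowditch boundary}, in
which every point is conical or bounded parabolic. As in \cite{PY}, no point of
$\pG$ is fixed by all of $G$. We also assume $\sharp\pG>2$. This leaves out
only two-ended groups, for which both sides of the formulas below are zero.

For $0<\lambda<1$, let $\pGf$ be the Floyd boundary and $\rho$ the Floyd metric
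with scaling function $\lambda^n$. There is a constant $\lambda_0<1$, due to
V.~Gerasimov, such that for $\lambda\in[\lambda_0,1)$ the metric $\rho$ induces
a \emph{shortcut metric} $\bar\rho$ on $\pG$ (see Subsection \ref{SecFloyd}).
The superscripts $c$ and $uc$ denote the subsets of conical and of uniformly
conical points. The first two statements are Theorems 1.1 and 1.2 of \cite{PY}.

\begin{thm}\label{ThmFloyd}
If $G$ is relatively hyperbolic and $\lambda\in[\lambda_0,1)$, then
$$\HD_\rho(\pGf)=\HD_\rho(\cGf)=\HD_\rho(\uGf)=-\frac{\gr}{\log\lambda}.$$
\end{thm}

\begin{thm}\label{ThmBowditch}
Under the same assumptions,
$$\HD_{\bar\rho}(\pG)=\HD_{\bar\rho}(\uG)=-\frac{\gr}{\log\lambda}.$$
\end{thm}

A compact metric space $K$ is \emph{Ahlfors $Q$-regular} if it carries a Borel
measure for which every ball of radius $0<r\le\diam K$ has measure comparable
to $r^Q$, with uniform constants. In \cite{PY} the lower bounds come from a
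sequence of such subsets whose dimensions tend to that of the boundary. Our
argument realizes every intermediate dimension.

\begin{thm}\label{ThmAR}
Under the same assumptions, let $0<Q<-\gr/\log\lambda$. Then each of
$(\pGf,\rho)$ and $(\pG,\bar\rho)$ contains a compact Ahlfors $Q$-regular set of
uniformly conical points.
\end{thm}

The proof takes two facts from the definitions of the metrics. An edge at word
distance $n$ from $1$ has length at most $\lambda^n$, and an element $g$ shrinks
distances at most by the factor $\lambda^{|g|}$. By the first fact and the
pigeonhole principle, we find about $e^{\gr L}$ elements of $B(L)$ which send
one ball $U$ onto disjoint subsets of $U$. By the second, a product $w$ of these
elements keeps those subsets at distance at least a constant times
$\lambda^{|w|}$ from each other. This yields a Cantor set of nearly full
dimension.

The only result about relatively hyperbolic groups that we quote is Proposition
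\ref{Floydmap}, which is needed to define $\lambda_0$ and $\bar\rho$. No result
of \cite{PY} is used. That paper also contains results on transitional trees and
tight paths, which we do not need and do not reprove.

\subsection{Historical remarks and motivations}
Formulas equating the dimension of a limit set with a growth rate go back to
S.~Patterson \cite{Patt} and D.~Sullivan \cite{Sul}. M.~Coornaert \cite{Coor}
proved one for hyperbolic groups. C.~Bishop and P.~Jones \cite{BJ} treated the
conical limit set of any non-elementary Kleinian group by finding large trees in
an orbit, and all the arguments mentioned below, ours included, descend from
theirs.

The proof in \cite{PY} builds a periodic geodesic tree in the Cayley graph,
using transition points and the finiteness of partial cone types. It then
develops Patterson--Sullivan measures and a shadow lemma on this tree. M.~Mj and
W.~Yang \cite{MY} have since shown that the Myrberg points have dimension
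$-\gr/\log\lambda$ in every non-trivial Floyd boundary. Their proof uses
contracting elements to construct quasi-radial trees.

Free subsemigroups of nearly full growth were constructed by W.~Yang \cite{Yang}
in groups with a contracting element, and by A.~Skenderi \cite{Sk} in
convergence groups with an expanding coarse cocycle. The latter work, which does
not consider Hausdorff dimension, is the closest to ours: Proposition
\ref{PingPong} is a stripped-down version of its construction for word length.
Like Skenderi, we use the shadows of P.-L.~Blayac, R.~Canary, F.~Zhu and
A.~Zimmer \cite{BCZZ}. Step 1 of that proposition is a simple case of their form
of the Abels--Margulis--Soifer lemma \cite{AMS}.

The other ingredients are also known. The visibility lemma is due to A.~Karlsson
\cite{Ka}, and the upper bound to M.~Bourdon (see \cite{PY}). Lower Lipschitz
bounds are a standard way to bound the dimension of an attractor from below
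\cite[Chapter 9]{Fal}, and the passage to regular subsets of prescribed
dimension is in the spirit of P.~Mattila and P.~Saaranen \cite{MS}. Our
contribution is to show that these ideas, applied directly to the Floyd and
shortcut metrics, give the whole theorem. No peripheral subgroups, contracting
geodesics, cone types or Patterson--Sullivan measures enter. We prove each
ingredient in the form in which it is used.

\section{Preliminaries}

\subsection{Notations and conventions}
Put $S_n=\{g\in G:|g|=n\}$. Since $G$ is infinite and $B(n)$ is the union of
$S_0,\dots,S_n$, we have $\limsup\frac1n\log\sharp S_n=\gr$. A \emph{geodesic}
always means a finite geodesic of the Cayley graph for the word metric. The
closed ball of a metric $\sigma$ is denoted by $B_\sigma(z,r)$.

Ahlfors $Q$-regularity is preserved by bilipschitz homeomorphisms. It implies
$\HD(K)\ge Q$: a subset of diameter $r$ has measure at most a constant times
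$r^Q$, so the sums $\sum(\diam K_i)^Q$ over countable covers $\{K_i\}$ of $K$
are bounded away from zero.

\subsection{Floyd and shortcut metrics}\label{SecFloyd}
Give the edge $\{g,h\}$ of the Cayley graph the length
$\lambda^{\min\{|g|,|h|\}}$. The resulting path metric on $G$ is the \emph{Floyd
metric} $\rho$, and the completion of $(G,\rho)$ is $\Gf=G\sqcup\pGf$
\cite{Floyd}. Moving the basepoint away from $1$ would change the metrics of
this subsection only by a bounded factor.

\begin{prop}[{\cite{Ge}; \cite[Corollary 2.8 and Section 3.1]{GP}}]
\label{Floydmap}
Let $G$ be relatively hyperbolic. There is $\lambda_0\in(0,1)$ such that for all
$\lambda\in[\lambda_0,1)$ the following holds. There is a continuous equivariant
surjection $F:\pGf\to\pG$. Extend it by the identity on $G$, and for
$x,y\in G\sqcup\pG$ put
$$\bar\rho(x,y)=\inf\sum_{i=1}^m\rho(x_i,y_i),$$
where the infimum is over all finite chains in $\Gf$ with $F(x_1)=x$,
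$F(y_i)=F(x_{i+1})$ for $i<m$, and $F(y_m)=y$. Then $\bar\rho$ is a metric, and
it induces the given topology on $\pG$.
\end{prop}

The next definition lists everything we shall use about $\rho$ and $\bar\rho$.

\begin{defn}
A \emph{$\lambda$-compactification} of $G$ is a compact metric space
$(Z,\sigma)$ containing $G$ as a dense set of isolated points, with an action of
$G$ extending left multiplication, such that
\begin{enumerate}
\item[(C1)] $\sigma(g,h)\le\lambda^{\min\{|g|,|h|\}}$ for all $g,h\in G$ with
$d(g,h)=1$;
\item[(C2)] $\sigma(gx,gy)\ge\lambda^{|g|}\sigma(x,y)$ for all $g\in G$ and
$x,y\in Z$;
\item[(C3)] no point of $\partial Z:=Z\setminus G$ is fixed by all of $G$.
\end{enumerate}
\end{defn}

By (C2) for $g$ and $g^{-1}$, each $g$ acts as a bilipschitz homeomorphism.
Summing (C1) along a geodesic gives
\begin{equation}\label{radial}
\sigma(v,z)\le\frac{\lambda^{|v|}}{1-\lambda}
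\quad\text{if $v$ is a vertex of a geodesic from $1$ to $z\in G$.}
\end{equation}

\begin{lem}\label{Examples}
If $G$ is relatively hyperbolic and $\lambda\in[\lambda_0,1)$, then $(\Gf,\rho)$
and $(G\sqcup\pG,\bar\rho)$ are $\lambda$-compactifications.
\end{lem}

\begin{proof}
For $\rho$, condition (C1) holds by definition. Hence so does (\ref{radial}),
which shows that $(G,\rho)$ is totally bounded and $\Gf$ is compact. A vertex
$g$ is isolated because every edge at $g$ has length at least $\lambda^{|g|}$.
Left multiplication by $g$ changes word lengths by at most $|g|$, so it
multiplies the length of each edge by a factor between $\lambda^{|g|}$ and
$\lambda^{-|g|}$. Thus the action extends to $\Gf$ and satisfies (C2).

The map $F:(\Gf,\rho)\to(G\sqcup\pG,\bar\rho)$ is a $1$-Lipschitz surjection, so
compactness, density of $G$ and (C1) pass to $\bar\rho$. A vertex $g$ remains
isolated, since its complement is the compact set $F(\Gf\setminus\{g\})$. As $F$
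is equivariant, $g$ maps the chains from $x$ to $y$ bijectively onto the chains
from $gx$ to $gy$, so (C2) passes to $\bar\rho$ too.

Finally, (C3) holds in $\pG$ by assumption, and hence in $\pGf$ by the
equivariance of $F$.
\end{proof}

\begin{conv}
In the rest of the paper $(Z,\sigma)$ is an arbitrary
$\lambda$-compactification of $G$. Relative hyperbolicity plays no further role.
\end{conv}

\subsection{Visibility and shadows}
No point of $Z$ is fixed by $G$, so the continuous function
$z\mapsto\max_{s\in S}\sigma(z,sz)$ is positive. By compactness we can fix, once
and for all, $\epsilon>0$ such that
\begin{equation}\label{move}
\max_{s\in S}\sigma(z,sz)>11\epsilon\quad\text{for all }z\in Z.
\end{equation}

\begin{lem}[Visibility \cite{Ka}]\label{Visibility}
There is an integer $R\ge0$ such that every geodesic joining $x,y\in G$ with
$\sigma(x,y)>\epsilon$ meets $B(R)$.
\end{lem}

\begin{proof}
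Let $v$ be a vertex of the geodesic with $r=|v|$ minimal. A vertex of the
geodesic at distance $k$ from $v$ has word length at least $\max\{r,k-r\}$.
Summing (C1) on both sides of $v$, we get
$$\epsilon<\sigma(x,y)\le2\sum_{k\ge0}\lambda^{\max\{r,k-r\}}
=2\Bigl(2r+\frac1{1-\lambda}\Bigr)\lambda^r.$$
The right side tends to $0$ as $r\to\infty$, so $r$ is bounded.
\end{proof}

Put $C=\lambda^{-R}\bigl(R+\frac1{1-\lambda}\bigr)$. Following \cite{BCZZ}, the
\emph{shadow} of $g\in G$ is the open set
$$\Pi(g)=\{gx:\ x\in Z,\ \sigma(g^{-1},x)>\epsilon\}.$$

\begin{lem}[Shadows]\label{Shadows}
Let $g,h\in G$.
\begin{enumerate}
\item $\Pi(g)\subset B_\sigma(g,C\lambda^{|g|})$.
\item If $\Pi(g)\cap\Pi(h)\ne\emptyset$, then
$d(g,h)\le4R+\bigl||g|-|h|\bigr|$.
\end{enumerate}
\end{lem}

\begin{proof}
Shadows are open and $G$ is dense, so in both parts it suffices to consider
points of $G$. Let $z\in\Pi(g)\cap G$ and let $\gamma$ be a geodesic from $1$ to
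$z$. The endpoints of $g^{-1}\gamma$ are more than $\epsilon$ apart. By Lemma
\ref{Visibility}, $\gamma$ has a vertex $v$ with $d(g,v)\le R$.

(1) A geodesic from $g$ to $v$ has at most $R$ edges, and its vertices have word
length at least $|g|-R$. By (C1) and (\ref{radial}),
$$\sigma(g,z)\le\sigma(g,v)+\sigma(v,z)
\le R\lambda^{|g|-R}+\frac{\lambda^{|g|-R}}{1-\lambda}=C\lambda^{|g|}.$$

(2) If also $z\in\Pi(h)$, then $\gamma$ has a vertex $v'$ with $d(h,v')\le R$.
Since $\gamma$ starts at $1$, we have
$d(v,v')=\bigl||v|-|v'|\bigr|\le2R+\bigl||g|-|h|\bigr|$. Now use
$d(g,h)\le d(v,v')+2R$.
\end{proof}

\section{Cantor sets of uniformly conical points}

\subsection{A large ping-pong set}

\begin{prop}[Ping-pong]\label{PingPong}
Let $0<t<\gr$. There are an integer $L\ge1$, a set $A\subset B(L)$ with
$\sharp A\ge e^{tL}$, and a point $p\in Z$ such that the balls
$V=B_\sigma(p,2\epsilon)$ and $U=B_\sigma(p,3\epsilon)$ satisfy:
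\begin{enumerate}
\item $a\in V$, $a^{-1}\notin U$ and $aU\subset V$ for every $a\in A$;
\item the sets $aU$, $a\in A$, are pairwise disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Consider integers $n$ so large that $C\lambda^{n-1}\le\epsilon$.

\textbf{Step 1: many elements are far from their inverses.} Let
$$E_n=\{a\in G:\ n-1\le|a|\le n+1,\ \sigma(a,a^{-1})>5\epsilon\}.$$
Given $g\in S_n$, use (\ref{move}) to choose $s\in S$ with
$\sigma(g,sg)>11\epsilon$. The vertices $g^{-1}$ and $(sg)^{-1}=g^{-1}s^{-1}$
are adjacent, so by (C1) their $\sigma$-distance is at most
$\lambda^{n-1}\le\epsilon$. Therefore
$$11\epsilon<\sigma(g,g^{-1})+\epsilon+\sigma((sg)^{-1},sg),$$
and one of $g$, $sg$ lies in $E_n$. Hence
$\sharp E_n\ge\sharp S_n/(1+\sharp S)$.

\textbf{Step 2: the choice of $A$.} Cover $Z$ by $M$ closed balls of radius
$\epsilon$, where $M$ is independent of $n$. One of them, $B_\sigma(p,\epsilon)$,
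contains at least $\sharp E_n/M$ elements of $E_n$. Let $A$ be a maximal subset
of $E_n\cap B_\sigma(p,\epsilon)$ whose elements are at word distance greater
than $4R+2$ from each other. By maximality,
$$\sharp A\ge\frac{\sharp S_n}{(1+\sharp S)\cdot M\cdot\sharp B(4R+2)}.$$
The denominator is independent of $n$ and $t<\gr$, so we can fix $n$ with
$\sharp A\ge e^{t(n+1)}$. Put $L=n+1$.

\textbf{Step 3: verification.} Let $a\in A$. Then $\sigma(a,p)\le\epsilon$ and
$\sigma(a^{-1},p)>4\epsilon$. So $a\in V$, and $\sigma(a^{-1},x)>\epsilon$ for
all $x\in U$. In particular $a^{-1}\notin U$ and $aU\subset\Pi(a)$. Lemma
\ref{Shadows}(1) gives $\Pi(a)\subset B_\sigma(a,\epsilon)\subset V$, which
proves (1). Word lengths of elements of $A$ differ by at most $2$, so their
shadows are pairwise disjoint by Lemma \ref{Shadows}(2). This proves (2).
\end{proof}

\subsection{Limits of infinite words}
Keep the notation of Proposition \ref{PingPong}, and note that $\sharp A\ge2$.
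Let $\tau>0$ be the least distance between two of the disjoint compact sets
$aU$. A finite word $w$ in the alphabet $A$ is also regarded as an element of
$G$, and $|w|$ always denotes its length with respect to $S$.

\begin{prop}[Coding]\label{Coding}
For every infinite word $x=a_1a_2\cdots\in A^{\mathbb N}$, the prefixes
$u_k=a_1\cdots a_k$ satisfy $|u_k|\to\infty$ and converge to a uniformly conical
point $\pi(x)\in\partial Z$. If $x\ne y$ have longest common prefix $w$, then
\begin{equation}\label{distance}
\tau\lambda^{|w|}\le\sigma(\pi(x),\pi(y))\le2C\lambda^{|w|}.
\end{equation}
\end{prop}

\begin{proof}
Let $w$ be a nonempty word with first letter $a$. Proposition \ref{PingPong}(1)
gives $w\in V$, $wU\subset aU$ and $1\notin aU$. Hence $1\notin wU$, that is,
$w^{-1}\notin U$. It follows that $w\ne1$ in $G$, and that
$\sigma(w^{-1},z)>\epsilon$ for all $z\in V$. The latter says that
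$wV\subset\Pi(w)$, so Lemma \ref{Shadows}(1) yields
\begin{equation}\label{cylinder}
wV\subset B_\sigma(w,C\lambda^{|w|}).
\end{equation}
For the empty word, (\ref{cylinder}) follows from (\ref{radial}) with $v=1$ and
the density of $G$.

Since no nonempty word represents $1$, the elements $u_k$ are distinct, and so
$|u_k|\to\infty$. The compact sets
$$u_1U\supset u_1V\supset u_2U\supset u_2V\supset\cdots$$
are nested. By (\ref{cylinder}), their intersection is a single point
$\xi=\pi(x)$, and $u_k\to\xi$. The points of $G$ are isolated, so
$\xi\in\partial Z$.

Put $g_k=u_k^{-1}$. Then $g_kg_{k+1}^{-1}=a_{k+1}\in B(L)$ and $g_k\xi\in V$ for
all $k$. If $\eta\ne\xi$, then for all large $k$ we have $\eta\notin u_kU$, that
is, $g_k\eta\notin U$, and hence $\sigma(g_k\xi,g_k\eta)>\epsilon$. The finitely
many remaining distances are positive. Thus $\xi$ is uniformly conical.

Finally, let $x$ and $y$ begin with $wa$ and $wb$, where $a\ne b$. Then
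$\pi(x)\in waU$ and $\pi(y)\in wbU$. Applying (C2) to $w$ gives the left
inequality in (\ref{distance}). Both points lie in $wV$, so (\ref{cylinder})
gives the right one.
\end{proof}

\subsection{Proof of Theorem \ref{ThmAR}}
By Lemma \ref{Examples}, it suffices to find the required set in $\partial Z$.
Apply Proposition \ref{PingPong} with $t=-Q\log\lambda\in(0,\gr)$, and define
the real number $\ell$ by $\sharp A=e^{t\ell}$. Then $\ell\ge L$.

For distinct $x,y\in A^{\mathbb N}$ put $\theta(x,y)=\lambda^{j\ell}$, where $j$
is the number of letters in their longest common prefix. This is a metric on
$A^{\mathbb N}$. Its closed balls of radius $\lambda^{j\ell}$ are the cylinders
of depth $j$, and the uniform product measure gives each of them mass
$(\sharp A)^{-j}=(\lambda^{j\ell})^Q$. So the compact space
$(A^{\mathbb N},\theta)$ is Ahlfors $Q$-regular.

We embed it in $\partial Z$ by padding each word so that its length grows at
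rate $\ell$. Fix $b\in A$. By Proposition \ref{Coding}, $|b^m|\to\infty$. Given
$x=a_1a_2\cdots$, let $w_0$ be the empty word, and define
$$w_j=w_{j-1}a_jb^{m_j},$$
where $m_j\ge0$ is the least integer for which $|w_j|\ge j\ell$. We claim that
\begin{equation}\label{padding}
j\ell\le|w_j|<j\ell+L.
\end{equation}
This holds for $j=0$. If $m_j>0$, it follows from the minimality of $m_j$ and
$|b|\le L$. If $m_j=0$, induction gives $|w_j|<(j-1)\ell+2L\le j\ell+L$.

Let $\hat x=a_1b^{m_1}a_2b^{m_2}\cdots$. The word $w_j$ depends only on
$a_1,\dots,a_j$, and it is followed in $\hat x$ by $a_{j+1}$. So if the longest
common prefix of $x$ and $y$ has $j$ letters, then that of $\hat x$ and $\hat y$
is $w_j$. By (\ref{distance}) and (\ref{padding}),
$$\tau\lambda^{L}\,\theta(x,y)\le\sigma(\pi(\hat x),\pi(\hat y))
\le2C\,\theta(x,y).$$
Thus $x\mapsto\pi(\hat x)$ is a bilipschitz embedding. Its image is compact and
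Ahlfors $Q$-regular, and it consists of uniformly conical points by Proposition
\ref{Coding}. \qed

\section{Proofs of Theorems \ref{ThmFloyd} and \ref{ThmBowditch}}

It remains to bound the dimension from above.

\begin{lem}[Bourdon]\label{Upper}
$\HD_\sigma(\partial Z)\le-\gr/\log\lambda$.
\end{lem}

\begin{proof}
Put $r_n=\lambda^n/(1-\lambda)$. By (\ref{radial}), the balls $B_\sigma(v,r_n)$
with $v\in S_n$ contain every $g\in G$ with $|g|\ge n$. Their union is closed,
so it contains $\partial Z$. If $q>-\gr/\log\lambda$, then
$\sharp S_n\cdot(2r_n)^q\to0$, so the $q$-dimensional Hausdorff measure of
$\partial Z$ is zero.
\end{proof}

Let $X$ be $(\pGf,\rho)$ or $(\pG,\bar\rho)$, and let $X^{uc}\subset X^c$ be its
sets of uniformly conical and conical points. Theorem \ref{ThmAR} gives
$\HD(X^{uc})\ge Q$ whenever $0<Q<-\gr/\log\lambda$. Together with Lemmas
\ref{Examples} and \ref{Upper}, this yields
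$$-\frac{\gr}{\log\lambda}\le\HD(X^{uc})\le\HD(X^c)\le\HD(X)
\le-\frac{\gr}{\log\lambda}.$$
Both theorems follow. \qed

\begin{rem}
The argument applies to every $\lambda$-compactification. In particular,
Theorem \ref{ThmFloyd} and the Floyd case of Theorem \ref{ThmAR} hold for every
finitely generated group and every $\lambda\in(0,1)$ such that $\sharp\pGf>2$.
Indeed, the action on $\pGf$ is then minimal \cite{Ka}, so (C3) holds.
\end{rem}

\end{document}
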